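\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exact multifractal spectra of the conserved measures in weighted planar stochastic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The weighted planar stochastic lattice (WPSL) conserves the mean of $\sum_i x_i^{n-1}y_i^{4/n-1}$ for every $n>0$, where $x_i$ and $y_i$ are the sides of its blocks. Its multifractal spectra have so far been computed from ensemble averages, using one yard-stick for blocks of all shapes. We determine the spectra that a single realization has in the plane. The conserved weights converge to a non-zero measure exactly when $|n-4|<2\sqrt3$. For each such measure we find, with proof, the mass exponent $\tau(q)$ for all real $q$ and both branches of the Hausdorff spectrum $f(\alpha)$. For the measure $x_i^3$ of Hassan, Hassan and Pavel, the generalized dimensions are $D_q=(q+2)/(q+1)$ for $0\le q\le1+\sqrt3$, so the information dimension is $3/2$ rather than $6/5$. Near both ends of the spectrum, $f(\alpha)$ lies strictly below the Legendre transform of $\tau(q)$.
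\end{abstract}

\maketitle

\section{Introduction}

Random subdivisions of the plane are used to model fracture, martensite textures and the storage of spatial data. One of the simplest is obtained by throwing points uniformly on a square and letting each point cut the block in which it falls into four rectangles. In computer science this is the random quadtree. Krapivsky and Ben-Naim studied it as a fragmentation process and found infinitely many conservation laws \cite{kb}. Hassan, Hassan and Pavel named it the weighted planar stochastic lattice (WPSL) and used one of these laws to describe its size disorder \cite{hhp}. They gave each block the weight $x_i^3$ and obtained
\begin{equation}\label{old}
\tau_{\rm av}(q)=\sqrt{9q^2+16}-(3q+2),\qquad f_{\rm av}=\frac{16}{\sqrt{9q^2+16}}-2 .
\end{equation}
The calculation has since been extended to the other conservation laws \cite{dh} and to related lattices \cite{mh}.

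Equation (\ref{old}) describes how averaged sums over blocks scale with time. It is turned into a statement about dimensions by assigning to every block the size $\delta$, the square root of the mean area. However, the blocks that dominate these sums have aspect ratios that diverge like a power of $\delta$, and an average may be dominated by blocks that a typical realization does not contain. The distribution of mass in the plane is therefore not determined by equation (\ref{old}).

Rigorous spectra are known for random self-similar measures, whose cells keep their shape \cite{selfsim}, and for several self-affine measures on fixed rectangular grids \cite{carpets}. Barral and Feng analysed projections of random cascades on a fixed grid and used them to find dimensions of random self-affine sponges \cite{bf}; see also \cite{bb}. We follow this literature in using projections. Its results do not cover the WPSL, whose side ratios are random, can be arbitrarily small and favour neither axis.

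In this article we ask two questions. Firstly, how is a conserved measure $\mu$ shared among the squares $Q$ of a grid of mesh $r=2^{-R}$? Secondly, how large is the set of points with a given H\"older exponent? That is, we seek
\begin{equation}\label{defs}
\tau(q)=\lim_{R\to\infty}\frac{\ln Z_q}{\ln(1/r)},\quad Z_q=\sum_Q\mu(Q)^q,\qquad
f(\alpha)=\dim_H\Big\{z:\lim_{r\to0}\frac{\ln\mu(B(z,r))}{\ln r}=\alpha\Big\},
\end{equation}
where $B(z,r)$ is the square of half-side $r$ centred at $z$.

We answer both for every conservation law that has a non-zero limit. The general result is stated in equations (\ref{tau}) and (\ref{spec}). For the weight $x_i^3$ it gives $\tau(q)=2/(1+q)-q$ on $0\le q\le1+\sqrt3$, and H\"older exponents between $1.143\ldots$ and $3.955\ldots$, whereas the slopes in equation (\ref{old}) give the range $(0,6)$. The main step is a pair of bounds on $\mu(Q)$ that hold for all squares at once. The lower one gives access to negative $q$ and to the decreasing branch of $f(\alpha)$.

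The article is organized as follows. In section II we construct the conserved measures. In section III we count blocks by shape and estimate the mass of strips and squares. In section IV we derive the two spectra. Section V summarizes the results.

\section{Algorithm of the WPSL and its conserved measures}

It is convenient to draw all the cuts in advance.
\begin{itemize}
\item[{\bf (i)}] The unit square is the block of generation $0$.
\item[{\bf (ii)}] In each block of generation $j$, choose an independent uniform point. The horizontal and vertical cuts through it give four children of generation $j+1$.
\item[{\bf (iii)}] Start the lattice from the unit square. At each step, pick a current block with probability equal to its area and replace it by its children.
\end{itemize}
A block $v$ has generation $|v|$, horizontal side $x_v$ and vertical side $y_v$. Below, $c$ and $C$ are positive constants that may depend on fixed parameters, including $\epsilon$, but the constant in $O(\epsilon)$ does not depend on $\epsilon$. Two rectangles {\it meet} if they overlap in positive area.

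Independence of the cuts gives, for $\omega,\omega'>0$,
\begin{equation}\label{mom}
\E\sum_{|v|=j}x_v^{\omega-1}y_v^{\omega'-1}=\Big(\frac4{\omega\omega'}\Big)^j .
\end{equation}
Take $\omega=8$ or $1/2$ with $\omega'=1$, and then exchange the axes. Markov's inequality and the Borel--Cantelli lemma show that almost surely, for all large $|v|$,
\begin{equation}\label{size}
e^{-C|v|}\le x_v,\,y_v\le e^{-c|v|}.
\end{equation}

We use the following standard theorem \cite{biggins,lyons}. Let the nodes of a regular tree carry independent copies of a vector of positive ratios $(T_i)$, with $\E\sum T_i=1$ and $\E\sum T_i^p<\infty$ for some $p>1$. The sum over generation $j$ of the products of ratios along the paths from the root is a martingale. If the entropy $-\E\sum T_i\ln T_i$ is not positive, it tends to zero almost surely. Otherwise it converges, almost surely and in $L^p$ for $p>1$ close to $1$, to a positive limit of mean one.

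For the weights $p_v^{(k)}=x_v^{k-1}y_v^{4/k-1}$ the entropy is $2-1/k-k/4=S(k/2)/k$, where
\begin{equation}
S(u)=4u-u^2-1 .
\end{equation}
We have $S\ge0$ on ${\cal U}=[2-\sqrt3,2+\sqrt3]$ and $S\ge1$ on $[2-\sqrt2,2+\sqrt2]$. The limit $W$ is thus positive exactly for
\begin{equation}
k\in{\cal N}=(4-2\sqrt3,\,4+2\sqrt3).
\end{equation}
For such $k$, let $W_v$ be the copy of $W$ generated inside $v$. The masses $p^{(k)}_vW_v$ are additive and the blocks shrink to points, so they define a measure $\mu_k$ on the square. Since $\E\sum_{|v|=j}(p_v^{(k)}W_v)^p$ decays exponentially for $p>1$ close to $1$, these masses are also at most $e^{-c|v|}$ for large $|v|$.

Choose a realization and a point $z$ according to $\E\int\mu_k(dz)$, and call the nested blocks leading to $z$ the {\it spine} \cite{lyons}. At each step the spine moves to a uniformly chosen corner, and its sides are multiplied by independent factors with densities $k\xi^{k-1}$ and $(4/k)\eta^{4/k-1}$ on $(0,1)$. Given the spine, its siblings are subdivided independently by the original rule.

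The coordinates of $z$ are independent, with laws $\beta_k$ and $\beta_{4/k}$, where $\beta_k$ has density proportional to $h(s)=[s(1-s)]^{k/2-1}$. Indeed,
\[
\frac12\int_s^1k\xi^{k-2}h(s/\xi)\,d\xi=(1-s)h(s),
\]
and the mirror term is $sh(s)$. So $\beta_k$ is the stationary law of the random contraction that generates the first coordinate. The same applies to the position of $z$ inside each spine block. Hence the cuts carry no mass, and
\begin{equation}\label{mean}
\mu_k(v)=p_v^{(k)}W_v,\qquad \E\mu_k=\beta_k\otimes\beta_{4/k}.
\end{equation}

The measure $\mu_k$ is the long-time limit of the weighted lattice. For a continuous function $\phi$, the mean of $\int\phi\,d\mu_k$ given the first $t$ steps is $\sum_ip_i^{(k)}\phi_i$, where $\phi_i$ is an average of $\phi$ over the $i$th current block. Every block is eventually divided, so this martingale converges to $\int\phi\,d\mu_k$. For $k\notin{\cal N}$, apply Fatou's lemma inside each block of generation $j$. Given these blocks, the mean of $\lim_t\sum_ip_i^{(k)}$ is at most $\sum_{|v|=j}p_v^{(k)}$, which tends to zero. Thus outside ${\cal N}$ the sum is conserved in mean but vanishes in almost every realization.

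\section{Geometric properties of WPSL}

We first count blocks by shape, regarding the logarithms of their sides as a branching random walk, as in \cite{ch}. Consider the blocks of all generations with $2^{-i-1}<x_v\le2^{-i}$ and $2^{-l-1}<y_v\le2^{-l}$. By equation (\ref{size}) we may restrict to $c\le l/i\le C$ and $|v|\le Ci$. Put $u=\sqrt{l/i}$. Each of these blocks has $p_v^{(2u)}\ge c\,2^{-iS(u)}$, so by equation (\ref{mom}) their mean number is at most $Ci\,2^{iS(u)}$. By Borel--Cantelli, their number is at most $(i+l)^42^{iS(u)}$ for large $i+l$.

At scale $r=2^{-R}$ we say that such a block has {\it type} $(A,u)$, with $A=i/R$. Its sides are comparable to $r^A$ and $r^{Au^2}$. Almost surely, uniformly for $c\le A\le C$, we therefore have
\begin{equation}\label{count}
\#\{\hbox{blocks of type }(A,u)\}\le r^{-AS(u)-o(1)}.
\end{equation}
Only $O(R^2)$ such types occur, and all have $u$ within $o(1)$ of ${\cal U}$.

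Now fix $n\in{\cal N}$ and write $\mu=\mu_n$, $a=n-1$, $b=4/n-1$ and $p_v=x_v^ay_v^b$. Define
\begin{equation}
P(u)=a+bu^2,\qquad I(u)=P(u)-S(u)=\frac4n\Big(u-\frac n2\Big)^2 .
\end{equation}
Let $m$ be the point of $[4-2\sqrt2,4+2\sqrt2]$ nearest to $n$, and set
\begin{equation}\label{theta}
\theta=1+\frac{(n-m)^2}{n}=1+\min_{|u-2|\le\sqrt2}I(u).
\end{equation}
Put $\kappa=1$ if $m=n$ and $\kappa=(4/m-1)/b$ otherwise. In the latter case $m^2-8m+8=0$ and $\theta=P(m/2)$. In both cases it follows that
\begin{equation}\label{kappa}
0<\kappa\le1,\qquad \kappa b=4/m-1,\qquad \kappa(a-\theta)=m-2 .
\end{equation}

The exponent $\theta$ governs the mass of a vertical strip $V=[s-\ell,s+\ell]\times[0,1]$. With $\Pi=s(1-s)$, we claim that for every $\epsilon>0$
\begin{eqnarray}
\E\,\mu(V)^\kappa&\le&C\ell^{\kappa\theta-1}\beta_m([s-3\ell,s+3\ell]),\qquad 0<\ell<1,\label{stripup}\\
\Prob\big(\mu(V)\ge c\,\ell^{\theta+\epsilon}\Pi^{(a-\theta)/2}\big)&\ge&c,\qquad 0<\ell\le\Pi .\label{striplow}
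\end{eqnarray}
The right side of equation (\ref{stripup}) is at most $C\ell^{\kappa\theta}/\Pi$ for $0<s<1$. If $n\ge2$, it is at most $C\ell^{\kappa\theta}$ for every real $s$.

To prove equation (\ref{stripup}), tile the square by the maximal blocks with $x_v\le\ell$. Subadditivity and $\E W^\kappa\le1$ bound $\E\mu(V)^\kappa$ by $\E\sum p_v^\kappa$ over the tiles that meet $V$. Each such tile lies against a vertical side of its parent, and that side is within $2\ell$ of $s$. For a parent with sides $X>\ell$ and $Y$, the two children against a given vertical side satisfy
\begin{equation}\label{last}
\E\sum x^{\omega-1}y^{\omega'-1}{\bf 1}_{x\le\ell}=\frac{2}{\omega\omega'}\,\frac{\ell^{\omega}Y^{\omega'-1}}{X}.
\end{equation}
Sum over all parental sides within $2\ell$ of $s$. By equations (\ref{kappa}) and (\ref{last}), replacing $p_v^\kappa$ by $p_v^{(m)}$ extracts a factor $C\ell^{\kappa a-m+1}=C\ell^{\kappa\theta-1}$. The tiles being counted are disjoint and lie in the strip of half-width $3\ell$. Equation (\ref{mean}) for $\mu_m$ now gives the claim.

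We record another consequence of equation (\ref{last}). The weights $p^{(k)}_v$ of all the tiles have mean total one, so for $k\in{\cal N}$
\begin{equation}\label{green}
\E\sum_{v:\,x_v>r}\frac{y_v^{4/k-1}}{x_v}=r^{-k},\qquad
\E\sum_{v:\,y_v>r}\frac{x_v^{k-1}}{y_v}=r^{-4/k}.
\end{equation}

To prove equation (\ref{striplow}), we use a variant of the martingale of partial match queries \cite{pm}. It suffices to treat small $\ell$. The blocks crossing the vertical line at $s$ form a binary tree. Let $d_v,d'_v$ be the distances from the line to the vertical sides of $v$, and put $\Pi_v=d_vd'_v$. A cut falls on the side of $d_v$ with probability $d_v/(d_v+d'_v)$. Whichever side it falls on, it multiplies that distance by an independent uniform variable $\zeta$. Thus the law of the process $(y_v,\Pi_v/\Pi)$ does not depend on $s$.

Choose $k=2u$ with $|u-2|<\sqrt2$ and $1+I(u)\le\theta+\epsilon$, and put
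\[
w_v=y_v^{4/k-1}(\Pi_v/\Pi)^{k/2-1}.
\]
On the binary tree these weights have mean sum one and entropy $(S(u)-1)/k>0$. By uniform integrability, $\sum_{|v|=j}w_v\ge1/2$ with probability at least $c$, for all $j$ and $s$. Let $j$ be the integer nearest to $(k/2)\ln(\Pi/\ell^{2+4\epsilon})$, which is of order $\ln(1/\ell)$. Call a block of generation $j$ {\it good} if
\[
\ell^{2+5\epsilon}\le\Pi_v\le\ell^{2+3\epsilon},\qquad
\ell^{\epsilon}\le y_ve^{jk/4}\le\ell^{-\epsilon},\qquad d_v,d'_v\le\ell .
\]

Along a path sampled with the weights $w_v$, the variables $-\ln\zeta$ and the decrements of $\ln y$ are independent exponentials of means $2/k$ and $k/4$. The rule for choosing the side is unchanged. Hence the first two conditions hold with probability $1-o(1)$ as $\ell\to0$, uniformly in $s$. Also with probability $1-o(1)$, no $\zeta$ is below $\ell^\epsilon$, and no cut falls on a distance shorter than $\ell^\epsilon$ times the other.

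Suppose that all this holds and that $d_v>\ell$ at the end. The other distance starts above $\Pi\ge\ell$ and is cut only while it exceeds $\ell^{1+\epsilon}$. It ends above $\ell^{1+2\epsilon}$, which contradicts $\Pi_v\le\ell^{2+3\epsilon}$. The same applies to $d'_v$. So the bad blocks have mean total weight $o(1)$, and the good ones have total weight at least $1/4$ with probability at least $c$.

A good block lies in $V$ and has $\sqrt{\Pi_v}\le x_v\le2\ell$. With $\rho=\ell/\sqrt\Pi\in[\ell,1]$, it also has $y_v=\rho^{u^2}\ell^{O(\epsilon)}$ and $\Pi_v/\Pi=\rho^2\ell^{O(\epsilon)}$. Therefore
\[
p_v/w_v=\ell^{a+O(\epsilon)}\rho^{1+I(u)-a}\ge\ell^{\theta+O(\epsilon)}\Pi^{(a-\theta)/2}.
\]
Finally, the $W_v$ are independent of the blocks of generation $j$. Since $W>0$, any convex combination of them exceeds a fixed $c$ with probability at least $1/2$. This proves equation (\ref{striplow}).

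From now on we take $2<n<4+2\sqrt3$. Nothing is lost, since $\mu_2$ is the area and $n\to4/n$ exchanges the axes. Let $\theta^*$ be the value of $\theta$ for the index $4/n$; it governs horizontal strips. We have $1\le\theta,\theta^*\le1+I(1)=a+b-1$ and $b<1$, so
\begin{equation}
\sigma=a-\theta>0,\qquad\lambda=\theta^*-b>0 .
\end{equation}
The centre of an interval $J\subset[0,1]$ has $\Pi\ge|J|/4$, and $\Pi^{-\lambda/2}\ge1$. Equation (\ref{striplow}) with the axes exchanged thus gives, wherever $J$ lies,
\begin{equation}\label{hor}
\Prob\big(\mu([0,1]\times J)\ge c|J|^{\theta^*+\epsilon}\big)\ge c .
\end{equation}

We now bound the mass of every grid square from above. Call a block {\it small} if $\min(x_v,y_v)\le r$, and let ${\cal L}$ be the tiling by maximal small blocks. The other blocks have generation $O(R)$. At most four of them per generation meet a given $Q$, because each covers a corner of $Q$. So $Q$ meets $O(R)$ members of ${\cal L}$. For small blocks put
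\begin{equation}
G_v=\begin{cases}p_v\min(1,r/x_v)^\theta,&y_v\le r,\\ r^{a+b},&x_v\le r<y_v .\end{cases}
\end{equation}
Conditionally on the block $v$,
\begin{equation}\label{cond}
\E\,\mu(Q\cap v)^\kappa\le CG_v^\kappa .
\end{equation}
For $y_v\le r$ this follows from equation (\ref{stripup}) or from $\E W^\kappa\le1$. For $x_v\le r<y_v$, equation (\ref{mean}) gives $\E\mu(Q\cap v)\le Cp_v(r/y_v)^{2/n}\le Cr^{a+b}$, since $b<2/n$.

Fix an integer $K$ such that, for large $R$, all blocks of generation $KR$ are small and have mass at most $r^{a+b}$. We claim that almost surely, uniformly in $Q$,
\begin{equation}\label{up}
\mu(Q)\le r^{-o(1)}\max\Big(r^{a+b},\ \max\{G_v:\ v\hbox{ meets }Q,\ y_v\le r,\ |v|\le KR\}\Big).
\end{equation}
The proof is a restart argument of the kind introduced by Hoffmann-J{\o}rgensen \cite{hj}. Fix $Q$ and a number $M\ge r^{a+b}$, and condition on ${\cal L}$. Starting from ${\cal L}$, explore depth first the blocks that meet $Q$. Discard any block with $G_v>M$, together with its descendants. At each remaining block of generation $KR$, collect the amount $\min(\mu(Q\cap v),M)$.

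At any time at most $CR$ blocks are waiting, and their interiors are independent of what has been seen. By equation (\ref{cond}), each of them yields more than $Mr^{-\epsilon}$ with probability at most $Cr^{\epsilon\kappa}$. The amount still to be collected therefore exceeds $\Delta=CRMr^{-\epsilon}$ with conditional probability at most $CRr^{\epsilon\kappa}$. One step collects at most $\Delta$. Restarting whenever the total passes a multiple of $2\Delta$, we obtain
\[
\Prob(\hbox{total}>2i\Delta)\le(CRr^{\epsilon\kappa})^i .
\]
For a fixed $i>3/(\epsilon\kappa)$ this is summable over $R$, over the $r^{-2}$ squares, and over the $O(R)$ values $M=2^lr^{a+b}\le r^{-C}$. By equation (\ref{size}), one of these values lies between the maximum in equation (\ref{up}) and its double. For that value the total equals $\mu(Q)$, which proves the claim.

The bound from below is as follows. Almost surely, for each small $\epsilon$ and all large $R$, every $Q$ meets a block $v$ such that
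\begin{equation}\label{low}
r^{1+2\epsilon}\le x_v\le r,\qquad \mu(Q)\ge r^{a+b+O(\epsilon)}\min(1,r/y_v)^\lambda .
\end{equation}
To see this, tile the square by the maximal blocks with $x_v\le r^{1+\epsilon}$, and let $\ell_v$ be the height of $Q\cap v$. Among the tiles that meet $Q$, remove those that cross a vertical side of $Q$. Remove also those that cross a horizontal side and have $\ell_v<r^{1+\epsilon}$. Together they cover a fraction at most $4r^\epsilon$ of $Q$.

Next remove the tiles with $x_v<r^{1+2\epsilon}$. A generic horizontal segment of length $r^{1+\epsilon}$ crosses $O(R)$ tiles, since it crosses at most two of their parents per generation. So these tiles cover a fraction $O(Rr^\epsilon)$ of $Q$. The remaining ones cover at least half of $Q$, and hence satisfy $\sum\ell_v/r\ge r^{-\epsilon}/2$.

Let $Y$ be the largest vertical side of a remaining tile. Each remaining tile has $\ell_v/y_v\ge r^\epsilon\min(1,r/Y)$, and $\ell_v^b\ge r^b\ell_v/r$ because $b<1$. Given the tiling, equation (\ref{hor}) shows that, independently and with probability at least $c$,
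\[
\mu(Q\cap v)\ge c\,x_v^a\,\ell_v^b\,(\ell_v/y_v)^{\lambda+\epsilon}\ge r^{a+b+O(\epsilon)}\min(1,r/Y)^\lambda\,\frac{\ell_v}{r}.
\]
The numbers $\ell_v/r$ are at most one. By Chernoff's bound, those of the successful tiles add up to at least one, except with probability $\exp(-cr^{-\epsilon})$. Summing over $Q$ and $R$ proves equation (\ref{low}), with $v$ the tallest remaining tile.

\section{Multifractal properties of WPSL}

Both spectra are parametrized by the shape $u\in{\cal U}$. With $\bar u=\max(u,1/u)$, define
\begin{equation}
F(u)=\frac4{\bar u}-\frac2{\bar u^2}=1+\frac{S(\bar u)-1}{\bar u^2},\qquad H(u)=\min\{F(u),S(\bar u)\},
\end{equation}
\begin{equation}
g(u)=\begin{cases}a+b+\lambda(1-u^2),&u\le1,\\ a+b-\sigma(1-u^{-2}),&u\ge1,\end{cases}\qquad
\alpha(u)=\begin{cases}g(u),&u\le1,\\ \min\{g(u),P(u)\},&u\ge1 .\end{cases}
\end{equation}
Our main result is that, for each $2<n<4+2\sqrt3$, almost surely for all real $q$,
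\begin{equation}\label{tau}
\tau(q)=\max_{u\in{\cal U}}\,\max\{F(u)-qg(u),\ H(u)-q\alpha(u)\},
\end{equation}
and that for each $u$ in the interior of ${\cal U}$, almost surely,
\begin{equation}\label{spec}
f(\alpha(u))=H(u).
\end{equation}
Moreover, almost surely no exponent outside $\alpha({\cal U})$ occurs, and $f(\alpha(u))\le H(u)$ for all $u\in{\cal U}$ at once. This includes the two ends, where $H=0$.

We begin with some elementary relations. A block of type $(A,u)$ with $Au^2\ge1$ has $G_v$ comparable to $r^{e(A,u)}$. By equation (\ref{count}), the blocks of this type meet at most $r^{-\nu(A,u)-o(1)}$ squares. Here
\begin{equation}
e(A,u)=AP(u)+\theta(1-A)_+,\qquad \nu(A,u)=AS(u)+(1-A)_+ .
\end{equation}
For $u\ge1$ the pair $(e,\nu)$ equals $(g,F)$ at $A=u^{-2}$ and $(P,S)$ at $A=1$. Since $P\ge S\ge0$,
\begin{equation}\label{emin}
\min_{A\ge u^{-2}}e(A,u)=\alpha(u)\quad(u\ge1),\qquad \min_{A\ge u^{-2}}e(A,u)>a+b\quad(u<1).
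\end{equation}
For $u\ge1$ we also have $P-g=(1-u^{-2})(P-\theta)$. Equation (\ref{theta}) gives
\begin{equation}\label{mid}
P-\theta\ge S-1\ge0\qquad\hbox{for }1\le u\le2+\sqrt2,
\end{equation}
so $\alpha=g$ and $H=F$ on this interval. The function $\alpha(u)$ is strictly decreasing: $g$ is decreasing, and $P<g$ at some $u\ge1$ requires $b<0$.

We first prove the lower bound in equation (\ref{spec}). Let $k=2u\in{\cal N}$. We show that $\mu$ has exponent $\alpha(u)$ at $\mu_k$-almost every $z$. Suppose first that $u\ge1$, condition on the spine of $\mu_k$, and put $A=j/(k\ln(1/r))$. By the law of large numbers and Borel--Cantelli, the spine block of generation $j$ and its siblings have sides $r^Ae^{o(j)}$ and $r^{Au^2}e^{o(j)}$. The relative distances from $z$ to the sides of the spine block are $e^{o(j)}$.

It follows that $B(z,r)$ is covered by $z$, which has no mass, and by the siblings with $Au^2\ge1-\epsilon$. A sibling with $A\le1-\epsilon$ can meet $B(z,r)$ only if the vertical line through $z$ crosses it. For these siblings we use equation (\ref{stripup}) with $\Pi=e^{o(j)}$, and for the others we use their whole mass. By Markov's inequality, each contributes at most $r^{e(A,u)-O(\epsilon A)}$, except with probability $Ce^{-cj}$. These probabilities are summable over $j\ge cR$ and over $R$. Hence $\mu(B(z,r))\le r^{\alpha(u)-O(\epsilon)}$ for large $R$.

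Conversely, there are at least $cR$ siblings with $1+\epsilon\le A\le1+2\epsilon$. They lie in $B(z,r)$, and each has mass at least $r^{P(u)+O(\epsilon)}$ with probability at least $c$. If $u>1$, there are also at least $cR$ siblings on the vertical line through $z$ with $1+\epsilon\le Au^2\le1+2\epsilon$. By equation (\ref{striplow}), each puts mass at least $r^{g(u)+O(\epsilon)}$ in $B(z,r)$ with probability at least $c$. The trials in each group are independent, so some trial succeeds for every large $R$. The exponent is therefore $\min(g,P)$.

This argument did not use $n>2$, so for $u<1$ we may exchange the axes. The exponent is then $a+bu^2+(1-u^2)\min(\theta^*,b+a/u^2)$, which equals $g(u)$ because $\theta^*<a+b$.

In the special case $n=k>2$ we have $P(u)=S(u)$. If $u\le2+\sqrt2$, then $\theta=1$ and the exponent is $F(u)$. Otherwise $P(u)<1<\theta$ and it is $S(u)$. By symmetry, every $\mu_k$ thus has exponent $H(k/2)$ at almost all of its own points. Any set of full $\mu_k$-measure then has dimension at least $H(k/2)$, by the mass distribution principle. This gives $f(\alpha(u))\ge H(u)$.

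We next bound $Z_q$ from below. For $q>0$ the maximum in equation (\ref{tau}) is attained at some $u\ge1$. For $q<0$ it is attained by the first term at some $u\le1$. By continuity it suffices to treat interior values $u\ne1$, and we again put $k=2u$.

By Egorov's theorem, the exponents of $\mu$ and $\mu_k$ converge uniformly on a set of positive $\mu_k$-measure. This set intersects at least $r^{-H(u)+\epsilon}$ squares. Each of them, or one of its eight neighbours, has mass at least $r^{\alpha(u)+\epsilon}$. This gives the second term in equation (\ref{tau}) for $q>0$.

For the first term, take the generation $j$ in which the spine of $\mu_k$ has short side about $r^{1-2\epsilon}$. Consider the blocks of this generation whose two sides are within factors $r^{\pm\epsilon}$ of $e^{-j/k}$ and $e^{-jk/4}$. Along the spine $W_v\le e^{o(j)}$, because $\E W^p<\infty$ for some $p>1$. So almost all of $\mu_k$ is carried by such blocks with $\mu_k(v)\le r^{S(\bar u)/\bar u^2-O(\epsilon)}$, and their number is at least $r^{-S(\bar u)/\bar u^2+O(\epsilon)}$. The grid cuts the middle half of each block, across its long side, into slices of thickness $r$. There are at least $r^{-F(u)+O(\epsilon)}$ slices in all.

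Condition on generation $j$. If $u>1$, equation (\ref{striplow}) gives a slice mass at least $r^{g(u)+O(\epsilon)}$ with probability at least $c$. If $u<1$, equation (\ref{stripup}) with the axes exchanged gives it mass at most $r^{g(u)-O(\epsilon)}$ with probability at least $c$. In each block, a fraction at least $c/2$ of the slices therefore succeeds with probability at least $c/2$. The blocks are independent, so Chernoff's bound gives at least $r^{-F(u)+O(\epsilon)}$ successful slices for all large $R$.

Each slice contains a grid square and meets at most $r^{-O(\epsilon)}$ squares, while a square meets at most four of these blocks. Hence $Z_q\ge r^{-F(u)+qg(u)+O(\epsilon)}$, both for $q>0$, $u>1$ and for $q<0$, $u<1$. This completes the lower bound in equation (\ref{tau}).

We turn to the upper bound on $Z_q$, starting with $q<0$. Assign to each square the block given by equation (\ref{low}). The squares with $y_v\le r$ contribute at most $r^{-2+q(a+b)-O(\epsilon)}$, which is the term $u=1$ of equation (\ref{tau}). For the other squares the block has $A=1+O(\epsilon)$ and $u\le1$. By equation (\ref{count}), one such type accounts for at most $r^{-S(u)-(1-u^2)-O(\epsilon)}=r^{-F(u)-O(\epsilon)}$ squares. Each has mass at least $r^{g(u)+O(\epsilon)}$, and summing over types gives the bound. Since all squares have positive mass, we also have $\tau(0)=2$.

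For $0<q\le\kappa$, subadditivity and equation (\ref{cond}) give
\[
\E Z_q\le C\,\E\sum_{v\in{\cal L}}G_v^q\,\#\{Q:\ Q\hbox{ meets }v\}.
\]
Put $k=2+q\sigma\in(2,m]$. A member of ${\cal L}$ has a parent with sides $X,Y>r$. Its term is at most $Cr^{q\theta-1}X^{k-1}y_v^{qb}$ if $y_v\le r$, and at most $Cr^{q(a+b)-1}Y$ if $x_v\le r<y_v$. We average over the last cut with equation (\ref{last}) and sum over parents with equation (\ref{green}). The result is
\begin{equation}\label{q1}
\E Z_q\le Cr^{q(\theta+b)-4/k}+Cr^{q(a+b)-2}.
\end{equation}
The number $4/k-q(\theta+b)$ is the maximum of $F-qg$ over $u\ge1$, attained at $u=k/2$. In particular the first term dominates.

The range $\kappa<q\le1$ occurs only if $n>4+2\sqrt2$, and then $qa>\kappa\sigma>1$. Put $k=4/(1+qb)\in(m,n]$, and tile the square by the maximal blocks with both sides at most $r$. Subadditivity gives $\E Z_q\le4\E\sum p_v^q$. The parent of a tile has either $X>r$ or $X\le r<Y$. In the second case we use $x_v^{qa}\le r^{qa-1}X$. Equations (\ref{last}) and (\ref{green}) then give
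\begin{equation}\label{q2}
\E Z_q\le Cr^{qa+1-k}+Cr^{q(a+b)-2}.
\end{equation}
The first term dominates because $k+4/k\ge4$. At $u=k/2$ we have $k-1-qa=S-qP=H-q\alpha$, since $u>2+\sqrt2$ and $P(u)<P(m/2)=\theta$. Markov's inequality and Borel--Cantelli turn equations (\ref{q1}) and (\ref{q2}) into almost sure bounds, at the cost of a factor $r^{-o(1)}$.

For $q>1$, equation (\ref{up}) bounds the exponent of $Z_q$ by the larger of $2-q(a+b)$ and the maximum of $\nu-qe$ over $u\in{\cal U}$ and $A\ge u^{-2}$. This function is piecewise linear in $A$, and it does not increase for $A\ge1$ because $S\le qP$. If $u<1$, it is at most
\[
4/u-1-qb-(1+qa)/u^2\le2-q(a+b),
\]
where we used $qa>1$. If $u\ge1$, its maximum is $F-qg$ or $S-qP$, and
\[
(S-qP)-(F-qg)=(1-u^{-2})[S-1-q(P-\theta)].
\]
For $u\le2+\sqrt2$ this difference is not positive, by equation (\ref{mid}). For larger $u$ we have $S-qP\le H-q\alpha$. Equation (\ref{tau}) is now proved for each $q$. Convexity of $\ln Z_q$ extends it from rational $q$ to all $q$ at once.

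It remains to bound $f$ from above. We use the usual covering argument. Suppose that at each scale we have $O(R^2)$ families, each consisting of at most $\rho^{-d}$ sets of some diameter $\rho\le r^c$. Then the points that are covered at infinitely many scales form a set of dimension at most $d$. Let $z$ have exponent $\alpha(u_0)$. The case $u_0=1$ is trivial, since $H(1)=2$.

If $u_0<1$, equation (\ref{low}) shows that the square containing $z$ meets a block with $A=1+O(\epsilon)$ and $u\le u_0+O(\epsilon)$. For one type there are at most $r^{-F(u)-O(\epsilon)}$ such squares. They can also be covered by $r^{-S(u)-O(\epsilon)}$ sets of diameter $O(r^{u^2})$, one for each block. Since $S(u)/u^2=S(1/u)$, the better cover has exponent $H(u)+O(\epsilon)$. As $H$ increases on $u\le1$, we get $f\le H(u_0)$.

If $u_0>1$, one of the nine squares around $z$ has mass at least $r^{\alpha(u_0)+\epsilon}$. For $q>0$ there are at most $r^{-q(\alpha(u_0)+\epsilon)}Z_q$ such squares. When $u_0\le n/2$, choose $q$ so that $k=2u_0$ in equation (\ref{q1}) or (\ref{q2}). The number of squares is then at most $r^{-H(u_0)-O(\epsilon)}$, as required.

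When $u_0>n/2$, equation (\ref{up}) shows that the heavy square meets a block with $Au^2\ge1$ and $e(A,u)\le\alpha(u_0)+2\epsilon$. A cover by grid squares has exponent $\nu(A,u)$. If $A\le1$, a cover by one set of diameter $O(r^A)$ per block has exponent $S(u)$. The two agree at $A=1$, so the better exponent is a continuous function of the type. By compactness we may therefore put $\epsilon=0$. Equation (\ref{emin}) then forces $u\ge u_0$, and on this range $I(u)$ and $I(u)/u^2$ are increasing.

If $u_0\le2+\sqrt2$, then $\theta=1$ and
\[
\nu=e-AI(u)\le g(u_0)-I(u_0)/u_0^2=F(u_0)=H(u_0).
\]
If $u_0>2+\sqrt2$, then $H(u_0)=S(u_0)$. For $A\le1$ we have $S(u)\le S(u_0)$, and for $A\ge1$ we have
\[
\nu=e-AI(u)\le P(u_0)-I(u_0)=S(u_0).
\]
This proves equation (\ref{spec}). Finally, equations (\ref{count}), (\ref{up}), (\ref{low}) and (\ref{emin}) give
\[
r^{\alpha(2-\sqrt3)+o(1)}\le\mu(Q)\le r^{\alpha(2+\sqrt3)-o(1)}
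\]
for all $Q$, which excludes exponents outside $\alpha({\cal U})$.

We now specialize to the weight $x_i^3$ of \cite{hhp}, that is, to $n=4$. Here $\theta=1$, $\sigma=2$ and $\lambda=18-12\sqrt2$. The exponents range from $\alpha_{\min}=15-8\sqrt3$ to $\alpha_{\max}=3+(4\sqrt3-6)\lambda$. With $q_-=-2(1+\sqrt3)/\lambda$ and $q_+=1+\sqrt3$, equation (\ref{tau}) becomes
\begin{equation}
\tau(q)=\begin{cases}
4\sqrt3-6-\alpha_{\max}q,&q\le q_-,\\[2pt]
\dfrac4{2-\lambda q}-(3+\lambda)q,&q_-\le q\le0,\\[8pt]
\dfrac2{1+q}-q,&0\le q\le q_+,\\[8pt]
4\sqrt3-6-\alpha_{\min}q,&q\ge q_+ .
\end{cases}
\end{equation}
Its second derivative jumps at $q_-$, $0$ and $q_+$. On $[0,q_+]$ the generalized dimension is
\begin{equation}
D_q=\frac{\tau(q)}{1-q}=\frac{q+2}{q+1}.
\end{equation}
Thus $D_1=3/2$ and $D_2=4/3$, whereas equation (\ref{old}) gives $6/5$ and $8-\sqrt{52}\approx0.79$.

The Hausdorff spectrum is
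\begin{equation}
f(\alpha)=\min\Big\{4w-2w^2,\ \frac4w-\frac1{w^2}-1\Big\},\qquad
w=\begin{cases}\sqrt{(\alpha-1)/2},&\alpha_{\min}<\alpha\le3,\\ \sqrt{1-(\alpha-3)/\lambda},&3\le\alpha<\alpha_{\max}.\end{cases}
\end{equation}
The Legendre transform of $\tau(q)$ is $4w-2w^2$. It equals $f(\alpha)$ exactly when $4-2\sqrt2\le\alpha\le3+(\sqrt2-1/2)\lambda$. Outside this interval, the squares with a given exponent are lined up along a few very long blocks, and covering the blocks is more economical than covering the squares. At the two ends the Legendre transform tends to $4\sqrt3-6\approx0.93$, while $f(\alpha)$ tends to zero.

\section{Summary}

We have determined the multifractal size disorder of a single realization of the WPSL in the geometry of the plane. The conservation law of index $n$ gives a non-zero measure exactly for $|n-4|<2\sqrt3$. For all these measures, equations (\ref{tau}) and (\ref{spec}), together with the symmetry $n\to4/n$, give the mass exponent for every real $q$ and the whole Hausdorff spectrum. For the weight $x_i^3$, the result confirms the multifractality reported in \cite{hhp} but changes its exponents, and it shows that the Legendre transform fails near both ends.

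The lower bound on $f(\alpha)$ was proved almost surely for each fixed $\alpha$. We have not shown that a single exceptional event serves for all $\alpha$, nor whether the two extreme exponents are attained. The coordination number disorder of the lattice has not been considered here.

\end{document}
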